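\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{nono-thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\tr}{{\rm tr}_d}
\newcommand{\YH}{{\rm Y}_{d,n}(q)}

\begin{document}

\title[The Yokonuma--Hecke invariants and the Homflypt polynomial]
{Separating the Yokonuma--Hecke link invariants from the Homflypt polynomial on three strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yokonuma--Hecke algebras, Markov trace, Homflypt polynomial, closed $3$-braids.}
\subjclass[2020]{57K10, 57K14, 20F36, 20C08}

\begin{abstract}
Chlouveraki, Juyumaya, Karvounis and Lambropoulou proved that, for every $d\geq 2$, the link invariant $\Theta_d$ arising from the Yokonuma--Hecke algebras distinguishes links with the same Homflypt polynomial. We prove this directly from the definition of $\Theta_d$. One identity on three strands shows that the traces of two explicit $3$-braids differ by $d-1$ times a non-zero factor. This gives at once the equality of their Homflypt polynomials and the inequality of their $\Theta_d$ for all $d\geq2$. The proof needs no skein theory, sublink formula, representation theory, link table or computer.
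\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In V.~F.~R.~Jones' construction \cite{jo}, the Homflypt polynomial $P$ of a closed braid is obtained by mapping the braid to an Iwahori--Hecke algebra and normalizing the Ocneanu trace of its image. The Iwahori--Hecke algebra is the member $d=1$ of a family of algebras $\YH$ going back to T.~Yokonuma \cite{yo}. J.~Juyumaya \cite{ju} found a Markov trace on these algebras, from which he and S.~Lambropoulou derived link invariants \cite{jula1,jula2}. With the presentation of $\YH$ given in \cite{chpa1}, their construction yields an invariant $\Theta_d$ of oriented classical links for each $d\geq 1$, and $\Theta_1=P$.

Two invariants are called \emph{topologically equivalent} if they distinguish the same pairs of links. The main result of M.~Chlouveraki, J.~Juyumaya, K.~Karvounis and S.~Lambropoulou \cite[Theorem~7.3]{cjkl} is the first assertion of the following theorem (Theorem~\ref{main} below).

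\begin{nono-thm}\label{intro}
For every $d\geq 2$, the invariant $\Theta_d$ is not topologically equivalent to the Homflypt polynomial. Indeed, the closures of the $3$-braids
$$
\alpha=\s_1^6\qquad\text{and}\qquad \beta=\s_1^{-2}(\s_2\s_1^2\s_2)^2
$$
have the same Homflypt polynomial, and every $\Theta_d$ with $d\geq2$ distinguishes them.
\end{nono-thm}

The proof in \cite{cjkl} first identifies $\Theta_d$ on knots and on their disjoint unions, and establishes a skein relation for crossings between different components. A computer search through the link tables then supplies two links with $11$ crossings. These are resolved into skein trees, the knots at the leaves are identified, and the results are compared by computer algebra.

The shortest earlier route that we know passes through a closed formula for $\Theta_d$ in terms of linking numbers and Homflypt polynomials of sublinks. W.~B.~R.~Lickorish \cite[Appendix~B]{cjkl} derived it from the skein theory just mentioned. L.~Poulain d'Andecy and E.~Wagner \cite{pawa} derived it from the isomorphism theorem and the classification of Markov traces in \cite{japa}; see also \cite{garo} for a recent approach through Yang--Baxter operators. It is pointed out in \cite{pawa} that J.~S.~Birman \cite{bi} had found links with the same Homflypt polynomial and different linking matrices. Along this route one must prove the formula, prove that two given links have the same Homflypt polynomial, and check that the contributions of their sublinks do not cancel for any $d\geq2$.

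Here these three steps are replaced by one short calculation, valid for all $d\geq1$. Let $A$ and $B$ be the images of $\s_1^2$ and $\s_2^2$ in ${\rm Y}_{d,3}(q)$. We show that the trace satisfies
$$
\tr(\beta)-\tr(\alpha)=\tr\big((A+A^{-1})(B^2-A^2)\big).
$$
For $d=1$ the element $A+A^{-1}$ is a scalar, so the right-hand side vanishes. For $d\geq2$ it is not a scalar, and the trace rules give a non-zero value immediately. The only results we assume are those needed to define $\Theta_d$, namely Juyumaya's trace theorem and the theorems of Alexander and Markov.

The two links themselves are not new. We have $\beta=(\s_1\s_2\s_1)^4\alpha^{-1}$, so they are an instance of Birman's construction of closed $3$-braids with equal polynomials \cite[proof of Proposition~2]{bi}; see also \cite[\S 2]{st}, where duals of this shape are used. Her construction led us to the pair, but the proof does not rely on it. Our contribution is the direct comparison of the two traces.

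Section~\ref{yh} recalls the algebra and proves the identity on three strands. Section~\ref{traces} recalls the trace and the invariants, and Section~\ref{links} completes the proof of Theorem~\ref{intro}. Section~\ref{knots} is a complement, not used in that proof. It gives brief proofs of the companion results of \cite{cjkl}: the equality of $\Theta_d$ and $P$ on knots, the special skein relation, and the existence of the $3$-variable invariant $\Theta$.

\section{The Yokonuma--Hecke algebra}\label{yh}

In this section we fix our notation and prove the identity on which the argument rests.

\subsection{Generators and relations}
Let $q$ be an indeterminate, or any complex number other than $0$ and $\pm1$. (For $q=\pm1$ the invariants $\Theta_d$ coincide with $P$; see \cite[\S 3.2]{cjkl}.) Set $\K:=\C(q)$ and $\delta:=q-q^{-1}\neq0$. For $d,n\geq1$, the \emph{Yokonuma--Hecke algebra} $\YH$ is the $\K$-algebra with generators $g_1,\ldots,g_{n-1},t_1,\ldots,t_n$ and relations
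\begin{gather*}
g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\qquad g_ig_j=g_jg_i\quad(|i-j|>1),\\
t_it_j=t_jt_i,\qquad t_j^d=1,\qquad t_jg_i=g_it_{s_i(j)},\\
g_i^2=1+\delta e_ig_i,\qquad\text{where}\quad e_i:=e_{i,i+1},\quad e_{i,j}:=\frac1d\sum_{s=0}^{d-1}t_i^st_j^{-s}.
\end{gather*}
Here $s_i$ is the transposition $(i,i+1)$, and we put ${\rm Y}_{d,0}(q):=\K$. The element $e_i$ is an idempotent commuting with $g_i$. Hence the quadratic relation gives
\begin{equation}\label{powers}
g_i-g_i^{-1}=\delta e_i\qquad\text{and}\qquad g_i^4-1=\delta^2e_i+\delta(2+\delta^2)\,e_ig_i .
\end{equation}
We denote a braid in $B_n$ and its image under $\s_i\mapsto g_i$ by the same letter. For $d=1$ all $t_j$ and $e_i$ equal $1$, and we recover the Iwahori--Hecke algebra ${\rm H}_n(q)$.

\subsection{An identity on three strands}
In ${\rm Y}_{d,3}(q)$ set
$$
A:=g_1^2,\qquad B:=g_2^2,\qquad U:=g_2Ag_2,\qquad V:=g_1Bg_1 .
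$$

\begin{lemma}\label{squares}
We have $A^2+U^2=B^2+V^2$.
\end{lemma}

\begin{proof}
Let $w:=g_1g_2g_1=g_2g_1g_2$. The full twist $w^2=g_1Ug_1=g_2Vg_2$ commutes with $g_1$ and $g_2$, because $g_1w=wg_2$ and $g_2w=wg_1$. Hence $AU=UA=w^2=BV=VB$. By the quadratic relation,
$$
U-B=\delta\, g_2e_1g_1g_2=\delta\, e_{1,3}\,w=\delta\, g_1e_2g_2g_1=V-A .
$$
Thus $A+U=B+V$. Square this equality and subtract $2w^2$.
\end{proof}

\begin{rem}
The elements $A$ and $U$ are Jucys--Murphy elements (cf.~\cite{chpa1}), and conjugation by $w$ takes them to $B$ and $V$. So Lemma~\ref{squares} is a small case of the familiar principle that symmetric polynomials in Jucys--Murphy elements are central.
\end{rem}

\section{The Markov trace and the invariants $\Theta_d$}\label{traces}

This section recalls the definition of $\Theta_d$.

\subsection{The trace $\tr$}
The invariant $\Theta_d$ is built from Juyumaya's trace with all framing parameters equal to zero. This is the choice $D=\Z/d\Z$ in the notation of \cite{cjkl}.

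\begin{thm}[{\cite[Theorem~12]{ju}; see \cite[\S 5]{chpa2} for this presentation}]\label{trace}
Let $z$ be an indeterminate. There is exactly one linear map $\tr:\bigcup_{n\geq0}\YH\to\K[z]$ such that, for all $n$ and all $a,b\in\YH$,
$$
\tr(ab)=\tr(ba),\quad \tr(1)=1,\quad \tr(ag_n)=z\,\tr(a),\quad \tr(at_{n+1}^k)=0\ \ (0<k<d).
$$
\end{thm}

For $d=1$ this is the Ocneanu trace. Set $E_d:=1/d$. The next two rules are known from \cite{jula1}, and we include their proof.

\begin{lemma}\label{rules}
For $a\in\YH$ we have $\tr(ae_n)=E_d\,\tr(a)$ and $\tr(ae_ng_n)=z\,\tr(a)$.
\end{lemma}

\begin{proof}
We have $\tr(at_n^st_{n+1}^{-s})=0$ for $0<s<d$, which gives the first rule. For the second, note that
$\tr(at_n^st_{n+1}^{-s}g_n)=\tr(at_n^sg_nt_n^{-s})=z\,\tr(t_n^{-s}at_n^s)=z\,\tr(a)$ for every $s$.
\end{proof}

\subsection{Classical link invariants}
Let $\gamma\in B_n$ have closure $\widehat\gamma$ and exponent sum $\epsilon(\gamma)$. One defines
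\begin{equation}\label{theta}
\Theta_d(\widehat\gamma):=\big(z\sqrt\lambda\big)^{1-n}\,\big(\sqrt\lambda\big)^{\epsilon(\gamma)}\,\tr(\gamma),
\qquad\text{where}\quad \lambda:=1-\frac{\delta E_d}{z}.
\end{equation}
By \eqref{powers} and Lemma~\ref{rules}, we have $\tr(\gamma g_n^{-1})=\lambda z\,\tr(\gamma)$. So \eqref{theta} is unchanged by the Markov moves, and $\Theta_d$ is an invariant of oriented links. For $d=1$, it is the Homflypt polynomial $P$ as constructed in \cite{jo}. Since $z=\delta E_d/(1-\lambda)$, we may take either $(q,z)$ or $(q,\lambda)$ as the variables of $\Theta_d$.

\section{Comparing $\Theta_d$ with the Homflypt polynomial on links}\label{links}

In this section we prove the main theorem. Recall the braids $\alpha=\s_1^6$ and $\beta=\s_1^{-2}(\s_2\s_1^2\s_2)^2$ in $B_3$, and set
$$
c:=\delta^2E_d+\delta(2+\delta^2)z .
$$
This polynomial in $z$ is non-zero, since its constant term is non-zero.

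\begin{prop}\label{difference}
For every $d\geq1$, we have $\tr(\beta)-\tr(\alpha)=\delta^2(E_d-1)\,c$.
\end{prop}

\begin{proof}
In ${\rm Y}_{d,3}(q)$ we have $\alpha=A^3$ and, by Lemma~\ref{squares},
$$
\beta=A^{-1}U^2=A^{-1}V^2+A^{-1}B^2-A .
$$
The element $A^{-1}V^2=g_1^{-1}(BAB)g_1$ has the same trace as $AB^2$. Therefore
\begin{equation}\label{key}
\tr(\beta)-\tr(\alpha)=\tr\big((A+A^{-1})(B^2-A^2)\big).
\end{equation}
Squaring the first relation in \eqref{powers} gives $A+A^{-1}=2+\delta^2e_1$. The second relation shows that $e_1(A^2-1)=A^2-1$. Together with Lemma~\ref{rules}, it also shows that $\tr\big(a(g_n^4-1)\big)=c\,\tr(a)$ for $a\in\YH$. Taking $n=2$ and $n=1$, we obtain
\begin{align*}
\tr\big((2+\delta^2e_1)(B^2-1)\big)&=c\,\tr(2+\delta^2e_1)=(2+\delta^2E_d)\,c,\\
\tr\big((2+\delta^2e_1)(A^2-1)\big)&=(2+\delta^2)\,\tr(A^2-1)=(2+\delta^2)\,c .
\end{align*}
The right-hand side of \eqref{key} is the difference of these two lines.
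\end{proof}

\begin{thm}\label{main}
We have $P(\widehat\alpha)=P(\widehat\beta)$, while $\Theta_d(\widehat\alpha)\neq\Theta_d(\widehat\beta)$ for every $d\geq2$. In particular, no $\Theta_d$ with $d\geq 2$ is topologically equivalent to $P$.
\end{thm}

\begin{proof}
Both braids have three strands and exponent sum $6$. By \eqref{theta} and Proposition~\ref{difference},
$$
\Theta_d(\widehat\beta)-\Theta_d(\widehat\alpha)=\frac{\lambda^2}{z^2}\,\delta^2\Big(\frac1d-1\Big)\,c .
$$
This vanishes if and only if $d=1$, and $\Theta_1=P$.
\end{proof}

\begin{rem}
In the variables $(q,\lambda)$ the difference reads
\begin{equation}\label{explicit}
\Theta_d(\widehat\beta)-\Theta_d(\widehat\alpha)=(d-1)\,(q-q^{-1})^2\,\lambda^2(\lambda-1)\,(q^2+1+q^{-2}-\lambda).
\end{equation}
\end{rem}

\begin{rem}
The pairs found in \cite{cjkl} differ even as unoriented links, and so does ours. The three linking numbers are $3,0,0$ for $\widehat\alpha$ and $-1,2,2$ for $\widehat\beta$. Hence no change of orientations or mirror reflection takes one link to the other. In fact $\widehat\alpha$ is split and $\widehat\beta$ is not.
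\end{rem}

\begin{rem}
The proof of Proposition~\ref{difference} uses the trace only through $\tr(ab)=\tr(ba)$, $\tr(1)=1$ and Lemma~\ref{rules}. These rules hold for the trace attached to any non-empty subset $D\subseteq\Z/d\Z$, with $1/|D|$ in place of $E_d$ (see \cite[\S 2.4]{cjkl}). So the same proof applies to every invariant $\Theta_{d,D}$ of \cite{cjkl} with $|D|\geq2$.
\end{rem}

\section{Knots and the $3$-variable invariant}\label{knots}

In this section we recover the companion results of \cite{cjkl}. All invariants are now written in the variables $(q,\lambda)$. Two ideas are borrowed. Sliding framings along a component is used in \cite[Proposition~6.8]{cjkl}. Tying all strands together is used in \cite[\S 8.3]{cjkl}, and corresponds to the simplest summands of the decomposition in \cite{japa}.

\subsection{Behaviour on knots}
The components of $\widehat\gamma$ correspond to the cycles of the permutation $\pi$ underlying $\gamma\in B_n$.

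\begin{lemma}\label{slide}
Let $t=t_1^{k_1}\cdots t_n^{k_n}$. If the sum of the $k_j$ over each cycle of $\pi$ is $0$ modulo $d$, then $\tr(t\gamma)=\tr(\gamma)$.
\end{lemma}

\begin{proof}
For any monomial $u$ in the $t_j$ we have $\tr(t_ju\gamma)=\tr(u\gamma t_j)=\tr(t_{\pi(j)}u\gamma)$. So the exponents in each cycle can be collected at one index without changing the trace.
\end{proof}

\begin{thm}[{\cite[Theorem~5.8]{cjkl}}]\label{onknots}
For every knot $K$ we have $\Theta_d(K)=P(K)$.
\end{thm}

\begin{proof}
The element $f_n:=e_1\cdots e_{n-1}$ is the average of the monomials $t_1^{k_1}\cdots t_n^{k_n}$ with $\sum k_j\equiv0$ modulo $d$. It is therefore a central idempotent with $f_ne_i=f_n$, and $g_i\mapsto f_ng_i$ defines a homomorphism $\varphi_n:{\rm H}_n(q)\to f_n\YH$ with $\varphi_n(1)=f_n$. For $h\in{\rm H}_n(q)$ we have
$$
\varphi_{n+1}(h)=\varphi_n(h)e_n\qquad\text{and}\qquad\varphi_{n+1}(hg_n)=\varphi_n(h)e_ng_n .
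$$
By Lemma~\ref{rules}, the maps $d^{\,n-1}\,\tr\circ\varphi_n$ are compatible with the inclusions and satisfy the rules of the Ocneanu trace $\tau$ with parameter $dz$. By uniqueness they equal $\tau$.

If $K=\widehat\gamma$, then $\pi$ is an $n$-cycle, so Lemma~\ref{slide} gives $\tr(\gamma)=\tr(f_n\gamma)=d^{\,1-n}\tau(\gamma)$. Substituting this into \eqref{theta} gives the definition of $P(K)$ with parameter $dz$, for which $\lambda$ has the same value $1-\delta/(dz)$.
\end{proof}

\subsection{The invariant $\Theta$}
Below, a disjoint union always means a split union.

\begin{prop}[{\cite[Theorem~6.2 and Proposition~6.8]{cjkl}}]\label{skein}
The invariant $\Theta_d$ satisfies the following rules.
\begin{enumerate}
\item If $L$ is a disjoint union of $k$ knots, then $\Theta_d(L)=E_d^{1-k}P(L)$.
\item If $L_+,L_-,L_0$ is a Conway triple at a crossing between different components, then
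$$\lambda^{-1/2}\,\Theta_d(L_+)-\lambda^{1/2}\,\Theta_d(L_-)=\delta\,\Theta_d(L_0).$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $a\in{\rm Y}_{d,m}(q)$, and let $b\mapsto b'$ be the homomorphism raising all indices by $m$. Since $a$ commutes with every $b'$, the map $b\mapsto\tr(b)+\tr(ab')-\tr(a)\tr(b)$ satisfies the rules of Theorem~\ref{trace}. By uniqueness, $\tr(ab')=\tr(a)\tr(b)$. Hence
$$
\Theta_d(L_1\sqcup L_2)=\frac{1-\lambda}{E_d\,\delta\sqrt\lambda}\;\Theta_d(L_1)\,\Theta_d(L_2).
$$
Comparing this with the case $d=1$ and using Theorem~\ref{onknots} gives (1).

(2) As usual (cf.~\cite[\S 6]{jo}), the triple can be put in the form $L_\pm=\widehat{\gamma\s_i^{\pm1}}$, $L_0=\widehat\gamma$. The smoothing merges two components, so $i$ and $i+1$ lie in the same cycle of $\pi$. By \eqref{powers} and Lemma~\ref{slide}, we have $\tr(\gamma g_i)-\tr(\gamma g_i^{-1})=\delta\,\tr(e_i\gamma)=\delta\,\tr(\gamma)$. Now apply \eqref{theta}.
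\end{proof}

\begin{thm}[{\cite[Theorems~8.1 and~8.2]{cjkl}}]
Let $E$ be an indeterminate. Exactly one invariant $\Theta$ of oriented links, with values in $\K[\lambda^{\pm1/2},E^{\pm1}]$, satisfies the two rules of Proposition~\ref{skein} with $E$ in place of $E_d$. It specializes to $\Theta_d$ at $E=1/d$, and it is strictly stronger than $P$.
\end{thm}

\begin{proof}
Any link $L$ becomes a disjoint union of knots after switching some crossings between different components, and smoothing such a crossing lowers the number of components. By induction, rule (2) expresses the value on $L$ as a linear combination of values on disjoint unions of knots. The coefficients lie in $\K[\lambda^{\pm1/2}]$ and do not depend on the invariant. With rule (1), this proves uniqueness. It also gives a polynomial $p_L$ over $\K[\lambda^{\pm1/2}]$ such that $p_L(d)=\Theta_d(L)$ for all $d\geq1$.

A polynomial is determined by its values at the positive integers. So $\Theta(L):=p_L(E^{-1})$ depends only on the isotopy class of $L$, and it satisfies both rules because every $\Theta_d$ does. Finally, $\Theta$ specializes to $P$ at $E=1$, and it distinguishes $\widehat\alpha$ from $\widehat\beta$ by \eqref{explicit}.
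\end{proof}

\begin{thebibliography}{ChPA2}

\bibitem[Bi]{bi} J.~S.~Birman, \emph{On the Jones polynomial of closed $3$-braids}, Invent. Math. \textbf{81} (1985), 287--294.

\bibitem[CJKL]{cjkl} M.~Chlouveraki, J.~Juyumaya, K.~Karvounis, S.~Lambropoulou, \emph{Identifying the invariants for classical knots and links from the Yokonuma--Hecke algebras}, with an appendix by W.~B.~R.~Lickorish, Int. Math. Res. Not. (2020), 214--286; arXiv:1505.06666.

\bibitem[ChPA1]{chpa1} M.~Chlouveraki, L.~Poulain d'Andecy, \emph{Representation theory of the Yokonuma--Hecke algebra}, Adv. Math. \textbf{259} (2014), 134--172.

\bibitem[ChPA2]{chpa2} M.~Chlouveraki, L.~Poulain d'Andecy, \emph{Markov traces on affine and cyclotomic Yokonuma--Hecke algebras}, Int. Math. Res. Not. (2016), 4167--4228.

\bibitem[GaRo]{garo} C.~Galindo, L.~Rodr\'iguez Sierra, \emph{Link invariants from charge-conserving Yang--Baxter operators}, arXiv:2611.33552.

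\bibitem[JaPA]{japa} N.~Jacon, L.~Poulain d'Andecy, \emph{An isomorphism theorem for Yokonuma--Hecke algebras and applications to link invariants}, Math. Z. \textbf{283} (2016), 301--338; arXiv:1501.06389.

\bibitem[Jo]{jo} V.~F.~R.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.

\bibitem[Ju]{ju} J.~Juyumaya, \emph{Markov trace on the Yokonuma--Hecke algebra}, J. Knot Theory Ramifications \textbf{13} (2004), 25--39.

\bibitem[JuLa1]{jula1} J.~Juyumaya, S.~Lambropoulou, \emph{$p$-adic framed braids II}, with an appendix by P.~G\'erardin, Adv. Math. \textbf{234} (2013), 149--191.

\bibitem[JuLa2]{jula2} J.~Juyumaya, S.~Lambropoulou, \emph{An adelic extension of the Jones polynomial}, in: The Mathematics of Knots, Springer, 2011, 125--142.

\bibitem[PAWa]{pawa} L.~Poulain d'Andecy, E.~Wagner, \emph{The HOMFLYPT polynomials of sublinks and the Yokonuma--Hecke algebras}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 1269--1278; arXiv:1606.00237.

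\bibitem[St]{st} A.~Stoimenow, \emph{The skein polynomial of closed $3$-braids}, J. Reine Angew. Math. \textbf{564} (2003), 167--180; arXiv:math/0103041.

\bibitem[Yo]{yo} T.~Yokonuma, \emph{Sur la structure des anneaux de Hecke d'un groupe de Chevalley fini}, C. R. Acad. Sci. Paris \textbf{264} (1967), 344--347.

\end{thebibliography}

\end{document}
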